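\documentclass[reqno, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diag}{Diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\uw}{\underline w}

\title{Exciting games and a Schwarz lemma on the simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Backhoff, Wang and Zhang identified the most exciting game between $d+1$ players. Its winning probabilities follow
\[\dd M_s=\sqrt{\frac{2(\nabla^2 g(M_s))^{-1}}{1-s}}\,\dd B_s,\]
where $g=\log\det(\frac12\nabla^2 g)$ in the simplex and $g=+\infty$ on its boundary. We give a short proof of this theorem and of their estimates for $g$. The analysis rests on one inequality of Schwarz type, $2[(\nabla^2 g)^{-1}]_{ii}\le x_i^2$, which we prove by a direct maximum principle argument. Optimality follows from It\^o's formula once a competing martingale has been contracted towards its starting point. Neither dynamic programming nor viscosity solutions are needed.
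\end{abstract}

\maketitle

\section{Introduction}

Aldous \cite{Al} asked how the chances of the players should evolve if a game is to be as exciting as possible. The case of two players was settled by Backhoff-Veraguas and Beiglb\"ock \cite{BB}, and that of $d+1$ players by Backhoff, Wang and Zhang \cite{BWZ}. The purpose of this paper is to give a simpler proof of the two main theorems of \cite{BWZ}. We begin by recalling their setting.

The winning probabilities of players $1,\dots,d$ form a point in the closure of
\[\Delta:=\{x\in\R^d:\ x_0,x_1,\dots,x_d>0\},\qquad\text{where } x_0:=1-x_1-\dots-x_d\]
is the winning probability of player $0$. The game is decided when this point belongs to the set of vertices $\mathcal V:=\{0,e_1,\dots,e_d\}$.

\begin{definition}
For $(t,x)\in[0,1)\times\Delta$, the class $\mathcal M^{win}_{t,x}$ of win-martingales consists of the continuous $\R^d$-valued martingales $(N_s)_{s\in[t,1]}$, on any filtered probability space, with $N_t=x$, with $N_1\in\mathcal V$ a.s., and with absolutely continuous covariation $\dd\langle N\rangle_s=\Sigma_s\,\dd s$.
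\end{definition}

A game is called most exciting if it attains
\begin{equation}\label{eq:OPT}\tag{OPT}
v(t,x):=\inf_{N\in\mathcal M^{win}_{t,x}}J(N),\qquad J(N):=\E\left[\int_t^1-\log\det\Sigma_s\,\dd s\right].
\end{equation}
The solution is expressed through the Monge-Amp\`ere equation
\begin{equation}\label{eq:MA}\tag{MA}
\begin{cases}
g(x)=\log\det\left(\frac12\nabla^2 g(x)\right), & x\in\Delta,\\
g(x)\to+\infty, & x\to\pa\Delta.
\end{cases}
\end{equation}
The first result is \cite[Theorem 1.1]{BWZ}, here with an explicit constant in (ii).

\begin{thm}\label{thm:MA}
Equation \eqref{eq:MA} has exactly one smooth solution $g$. Moreover,
\begin{itemize}
\item[(i)] $\lim_{x\to x^0}\lambda_{min}(\nabla^2 g(x))$ exists and is finite for every $x^0\in\pa\Delta\setminus\mathcal V$;
\item[(ii)] $\nabla g(x)^\top(\nabla^2 g(x))^{-1}\nabla g(x)\le 2d^2$ for every $x\in\Delta$.
\end{itemize}
\end{thm}

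Given a $d$-dimensional Brownian motion $B$, the \emph{Aldous martingale} is defined by
\begin{equation}\label{eq:AM}\tag{AM}
\dd M_s=\sqrt{\frac{2(\nabla^2 g(M_s))^{-1}}{1-s}}\,\dd B_s,\qquad M_t=x.
\end{equation}
The second result is \cite[Theorem 1.2]{BWZ}, together with the formula for $v$ found there.

\begin{thm}\label{thm:game}
Let $(t,x)\in[0,1)\times\Delta$. Then
\begin{itemize}
\item[(i)] \eqref{eq:AM} has a pathwise unique strong solution $(M_s)_{s\in[t,1]}$;
\item[(ii)] $M\in\mathcal M^{win}_{t,x}$.
\end{itemize}
The martingale $M$ attains \eqref{eq:OPT}, every optimizer has the law of $M$, and
\[v(t,x)=(1-t)g(x)+d(1-t)\log(1-t).\]
\end{thm}

Two steps account for the simplification. First, we estimate the \emph{inverse} Hessian, in the direction normal to a facet of $\Delta$. This needs no prior gradient bound, and the result does not deteriorate near $\pa\Delta$. The equation then turns it into an upper bound for the Hessian. In this way Lemma~\ref{lem:key} replaces the two gradient estimates and the two second order estimates of \cite[Section 5]{BWZ}.

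Second, for a competitor $N$ and $\lambda<1$, the martingale $x+\lambda(N-x)$ stays in a compact subset of $\Delta$, and its cost is $J(N)-2d(1-t)\log\lambda$. It\^o's formula applies to it directly. This replaces Sections 3 and 4 of \cite{BWZ}, that is, the proofs that $v$ is finite and convex, the dynamic programming principle, and the comparison theorem for viscosity solutions.

\subsection{Connections to the literature}

The closest work is \cite{BWZ}. We assume none of its results, but we keep several of its ideas: the logarithmic barrier and the exhaustion by its sublevel sets, the rescaling near a face, and the arguments showing that $M$ does not exit early and ends at a vertex. For $d=1$, the last of these and a verification argument already appear in \cite{BB}. There, competitors are stopped and then continued by the explicit optimizer. Dilating a subsolution in order to handle infinite boundary values is a device of Guan and Jian \cite{GJ}, also used in \cite{BWZ}. Our contraction of martingales is its probabilistic counterpart.

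Existence for \eqref{eq:MA} on convex domains goes back to Cheng and Yau \cite{CY}; see also \cite{GJ}. The solution is the potential of a complete K\"ahler-Einstein metric on the tube $\Delta+i\R^d$. In that language our inequality \eqref{eq:schwarz} is Yau's Schwarz lemma \cite{Yau} for the maps from the tube to a half-plane given by the coordinates $x_i$. So the inequality itself should not be regarded as new. Fox \cite{Fox} proves a real version of the related Schwarz lemma for volume forms. The proof given here uses neither completeness nor comparison geometry, and it applies to the approximating Dirichlet problems, so it yields existence as well. It is in the spirit of Pogorelov's interior estimate \cite{Po}, with the Legendre transform as the localizing function.

Finally, Theorem~\ref{thm:MA}~(ii) is the inequality defining the parameter of a barrier in interior point methods, and the ellipsoid in its proof is the Dikin ellipsoid \cite{NN}. For the Cheng-Yau potential of a cone as a barrier, see \cite{Fox,Hi}.

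\subsection{Structure of the paper}
Section~\ref{sec:MA} contains the proof of Theorem~\ref{thm:MA}, and Section~\ref{sec:game} that of Theorem~\ref{thm:game}. Apart from basic stochastic calculus, we rely only on the classical facts (A) and (B) stated in Section~\ref{sec:existence}. Both are also used in \cite{BWZ}.

\subsection{Notation}
\begin{itemize}
\item $\Delta_k$ is the simplex $\Delta$ in dimension $k$, and $\mathbf 1$ is a vector of ones;
\item $a_i$ is the gradient of $x\mapsto x_i$, so $a_0=-\mathbf 1$ and $a_i=e_i$ for $i\ge1$;
\item subscripts on the functions $f,m,q,\psi$ denote partial derivatives;
\item symmetric matrices are ordered as quadratic forms, $\lambda_{min}$ and $\lambda_{max}$ are their extreme eigenvalues, and square roots are the symmetric positive ones.
\end{itemize}

\section{Existence and estimates for the Monge-Amp\`ere equation}\label{sec:MA}

A smooth function $f$ with $\nabla^2f>0$ on an open subset of $\R^d$ is called a \emph{subsolution} if $f\le\log\det(\frac12\nabla^2f)$, a \emph{supersolution} if the reverse inequality holds, and a \emph{solution} if both hold. For an invertible affine map $T$, each of these classes is preserved by
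\begin{equation}\label{eq:affine}
f\mapsto f\circ T+2\log|\det\nabla T|.
\end{equation}

As in \cite{BWZ}, we use the barriers
\[w(x):=-2\sum_{i=0}^d\log x_i,\qquad \uw:=w-\log(d+1).\]
The matrix $\frac12\nabla^2w=\Diag(x_1^{-2},\dots,x_d^{-2})+x_0^{-2}\mathbf 1\mathbf 1^\top$ has determinant $e^w\sum_{i=0}^dx_i^2$, and this sum lies between $1/(d+1)$ and $1$. Hence $w$ is a supersolution and $\uw$ is a subsolution. Also $\uw>0$, because some $x_i$ is at most $1/(d+1)$.

\begin{lemma}\label{lem:comparison}
Let $f$ be a subsolution and $h$ a supersolution on a bounded convex open set $\Omega$. Then $f\le h$ in either of the following cases:
\begin{itemize}
\item[(a)] $f$ and $h$ are continuous on $\bar\Omega$ and $f\le h$ on $\pa\Omega$;
\item[(b)] $h\to+\infty$ at $\pa\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
At an interior maximum of $f-h$ we have $0<\nabla^2f\le\nabla^2h$, and therefore $f\le h$. This proves (a). In case (b), fix $p\in\Omega$ and $\lambda\in(0,1)$. We claim that
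\begin{equation}\label{eq:dilation}
f(p+\lambda(x-p))+2d\log\lambda\le h(x),\qquad x\in\Omega.
\end{equation}
Indeed, the left side is a bounded subsolution by \eqref{eq:affine}, so its difference with $h$ has an interior maximum. Now let $\lambda\uparrow1$.
\end{proof}

\subsection{Existence}\label{sec:existence}
We construct $g$ and estimate its Hessian at the same time.

\begin{proposition}\label{prop:existence}
Equation \eqref{eq:MA} has a unique smooth solution $g$. It satisfies $0<\uw\le g\le w$ and, for every $x\in\Delta$,
\begin{gather}
2\,a_i^\top(\nabla^2g(x))^{-1}a_i\le x_i^2,\qquad i=0,\dots,d,\label{eq:schwarz}\\
0<\nabla^2g(x)\le(2d)^d\,x_0^{-2}\Diag(x_1^{-2},\dots,x_d^{-2}).\label{eq:upper}
\end{gather}
\end{proposition}

We use the following two facts.
\begin{itemize}
\item[(A)] (Caffarelli-Nirenberg-Spruck \cite[Theorem 7.1]{CNS}.) Let $d\ge2$ and let $\Omega$ be a bounded, smooth, uniformly convex domain. For every subsolution defined near $\bar\Omega$, there is a solution in $C^\infty(\bar\Omega)$ with the same values on $\pa\Omega$.
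\item[(B)] (Evans-Krylov and Schauder estimates \cite[Chapters 6 and 17]{GT}.) Let $U$ be open and let $(f^n)$ be a sequence of solutions. Suppose that on each compact subset of $U$, both $f^n$ and $\nabla^2f^n$ are defined and uniformly bounded for large $n$. Then a subsequence converges in $C^\infty_{loc}(U)$ to a solution.
\end{itemize}
In (B), the equation bounds $\det\nabla^2f^n$ from below, so it is locally uniformly elliptic along the sequence. It is also concave, as the Evans-Krylov theorem requires.

Let $d\ge2$. For large $n$, the domain $\Omega_n:=\{\uw<n\}$ is smooth and uniformly convex, and $\bar\Omega_n\subset\Delta$. By (A) there is a solution $g^n\in C^\infty(\bar\Omega_n)$ equal to $n$ on $\pa\Omega_n$. By the equation, $\nabla^2g^n>0$ up to the boundary. Lemma~\ref{lem:comparison}~(a) and convexity give
\begin{equation}\label{eq:C0}
0<\uw\le g^n\le\min\{w,n\}\qquad\text{on }\bar\Omega_n.
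\end{equation}
The next lemma is the only derivative estimate that we have to prove.

\begin{lemma}\label{lem:key}
Let $K\subset\Delta$ be compact. For all sufficiently large $n$,
\[\left(2-\frac{d+2}{n}\right)a_i^\top(\nabla^2g^n(p))^{-1}a_i\le\left(p_i+\frac1n\right)^2,\qquad p\in K,\quad i=0,\dots,d.\]
\end{lemma}

\begin{proof}
Take $n$ so large that $K\subset\Omega_n$, and fix $p$ and $i$. Put $f:=g^n$, $\eps:=n^{-2}$ and $\ell(x):=x_i+1/n$. On $\bar\Omega_n$ define
\[m:=\frac{\ell^2}{\nabla\ell^\top(\nabla^2f)^{-1}\nabla\ell}>0,\qquad \psi(x):=f(p)-f(x)+\nabla f(x)^\top(x-p).\]
The claim is that $m(p)\ge2-(d+2)/n$, so we may assume $m(p)\le2$. Let $x^*$ minimize $m+\eps\psi$ over $\bar\Omega_n$. Since $\psi(p)=0$,
\begin{equation}\label{eq:min}
m(x^*)+\eps\psi(x^*)\le m(p)\le2.
\end{equation}

\medskip
\noindent\emph{Step I: $x^*$ is an interior point.} Let $x\in\pa\Omega_n$ and $y:=(1-\eps)x+\eps p$. Then $y_j\ge\eps p_j$ for $j=0,\dots,d$. By \eqref{eq:C0} and the convexity of $f$,
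\[(1-\eps)n-\eps\psi(x)\le f(x)+\nabla f(x)^\top(y-x)\le f(y)\le w(y)\le w(p)+4(d+1)\log n.\]
For $n$ beyond a threshold depending only on $K$, this gives $\eps\psi>2$ on $\pa\Omega_n$. Hence $x^*\in\Omega_n$ by \eqref{eq:min}.

\medskip
\noindent\emph{Step II: derivatives at $x^*$.} The functions $m$ and $\psi$ do not depend on the choice of affine coordinates. Choose affine coordinates $z$ in which $\nabla^2f(x^*)$ is the identity and $\ell$ is a positive multiple of $z_1$. From now on, derivatives are taken in $z$ and evaluated at $x^*$. The equation reads $\log\det\nabla^2f=f+\text{const}$. Differentiating it once and twice gives
\begin{equation}\label{eq:diff}
\sum_kf_{kkj}=f_j,\qquad \sum_kf_{kk11}=1+\sum_{j,k}f_{1jk}^2.
\end{equation}
We have $m=z_1^2q$, where $q:=1/[(\nabla^2f)^{-1}]_{11}$. By the Schur complement formula, $q=f_{11}-b^\top C^{-1}b$ with $b:=(f_{1j})_{j\ge2}$ and $C:=(f_{jk})_{j,k\ge2}$. At $x^*$ the vector $b$ vanishes and $C$ is the identity. Thus $q=1$, $q_1=f_{111}$, and by \eqref{eq:diff},
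\[\sum_kq_{kk}=\sum_kf_{11kk}-2\sum_{j\ge2}\sum_kf_{1jk}^2=1+f_{111}^2-\sum_{j,k\ge2}f_{1jk}^2\le1+q_1^2.\]
Since $m=z_1^2$ and $m_1=z_1(2+z_1q_1)$ at $x^*$, it follows that
\begin{equation}\label{eq:m}
\sum_km_{kk}\le2+4z_1q_1+z_1^2(1+q_1^2)=m-2+\left(\frac{m_1}{z_1}\right)^2.
\end{equation}
Next, $\nabla\psi=\nabla^2f\,(z-z(p))$ everywhere. Together with \eqref{eq:diff} and \eqref{eq:C0}, this yields
\begin{equation}\label{eq:psi}
\begin{gathered}
\left|\frac{\psi_1}{z_1}\right|=\frac{|\ell(x^*)-\ell(p)|}{\ell(x^*)}\le n,\\
\sum_k\psi_{kk}=d+\nabla f^\top(z-z(p))=d+\psi+f-f(p)\le d+\psi+n.
\end{gathered}
\end{equation}

\medskip
\noindent\emph{Step III: conclusion.} At the interior minimum $x^*$ we have $m_1=-\eps\psi_1$ and $\sum_k(m+\eps\psi)_{kk}\ge0$. By \eqref{eq:m}, \eqref{eq:psi} and \eqref{eq:min},
\[2\le m(x^*)+\eps\psi(x^*)+\eps^2n^2+\eps(d+n)\le m(p)+\frac{d+2}{n}.\qedhere\]
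\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
We start with an observation. Let $f\le w$ be a solution, and suppose that $a_i^\top(\nabla^2f(x))^{-1}a_i\le x_i^2$ for $i=1,\dots,d$ at some point $x$. With $X:=\Diag(x_1,\dots,x_d)$, the matrix $A:=X\nabla^2f(x)X$ satisfies
\[\Tr A^{-1}\le d,\qquad \det A=2^de^{f(x)}x_1^2\cdots x_d^2\le2^dx_0^{-2}.\]
Its eigenvalues are therefore at least $1/d$, and hence at most $(2d)^dx_0^{-2}$. So $f$ satisfies \eqref{eq:upper} at $x$.

Let $d\ge2$. By Lemma~\ref{lem:key}, the observation applies to $g^n$ on any compact subset of $\Delta$, once $n$ is large. By \eqref{eq:C0} and (B), a subsequence of $(g^n)$ converges in $C^\infty_{loc}(\Delta)$ to a solution $g\ge\uw$. It solves \eqref{eq:MA}, and Lemma~\ref{lem:key} gives \eqref{eq:schwarz} in the limit. For $d=1$ we take $g(x)=2\log(\pi/\sin\pi x)$, and \eqref{eq:schwarz} is the inequality $\sin\pi x\le\pi\min\{x,1-x\}$. In both cases $\uw\le g\le w$ by Lemma~\ref{lem:comparison}~(b), and \eqref{eq:upper} follows from the observation.

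The Hessian of any smooth solution of \eqref{eq:MA} is nowhere singular, and is positive semi-definite at a minimum point. As $\Delta$ is connected, it is positive definite everywhere. Uniqueness thus follows from Lemma~\ref{lem:comparison}~(b).
\end{proof}

\subsection{Boundary behavior}
The affine maps that permute $x_0,\dots,x_d$ preserve $\Delta$ and have determinant $\pm1$. By uniqueness they leave $g$ invariant. Up to such a map, any $x^0\in\pa\Delta\setminus\mathcal V$ has the form
\begin{equation}\label{eq:face}
x^0=(0,y^0)\in\R^k\times\Delta_{d-k},\qquad 1\le k\le d-1.
\end{equation}
Near this point $x_0$ and $x_d$ stay away from zero, and \eqref{eq:upper} gives at once
\[\lambda_{min}(\nabla^2g(x))\le(2d)^d(x_0x_d)^{-2}.\]
This is the finiteness asserted in Theorem~\ref{thm:MA}~(i), and it suffices for Section~\ref{sec:game}. The next proposition is needed only to show that the limit exists. It also identifies the limit in terms of the game between the remaining players.

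\begin{proposition}\label{prop:face}
Let $x^0$ be as in \eqref{eq:face}, and let $\hat g$ solve \eqref{eq:MA} on $\Delta_{d-k}$. Then
\[\lim_{x\to x^0}(\nabla^2g(x))^{-1}=\begin{pmatrix}0&0\\0&(\nabla^2\hat g(y^0))^{-1}\end{pmatrix}.\]
\end{proposition}

\begin{proof}
Write $x=(u,y)\in\R^k\times\R^{d-k}$. For $0<\eta<1/k$ and $\theta:=1-k\eta$,
\[(0,\eta)^k\times\theta\Delta_{d-k}\subset\Delta\subset(0,1)^k\times\Delta_{d-k}.\]
The function $\phi_\eta(r):=-2\log\left(\frac\eta\pi\sin\frac{\pi r}{\eta}\right)$ is a solution on $(0,\eta)$ that blows up at both ends, and a sum of solutions in separate variables is a solution. Applying Lemma~\ref{lem:comparison}~(b) to each inclusion, we get on the smallest of the three sets
\[\sum_{i=1}^k\phi_1(u_i)+\hat g(y)\le g(u,y)\le\sum_{i=1}^k\phi_\eta(u_i)+\hat g(y/\theta)-2(d-k)\log\theta.\]
Note that $\phi_\eta(r)+2\log r\to0$ as $r\to0$, and that $\eta$ can be taken arbitrarily small. Hence, as $u\to0$,
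\[G^u(z,y):=g(u_1z_1,\dots,u_kz_k,y)+2\sum_{i=1}^k\log u_i\ \longrightarrow\ \hat g(y)-2\sum_{i=1}^k\log z_i\]
pointwise on $U:=(0,\infty)^k\times\Delta_{d-k}$.

Each $G^u$ is a solution by \eqref{eq:affine}. By $\uw\le g\le w$ and \eqref{eq:upper}, both $G^u$ and $\nabla^2G^u$ are bounded on compact subsets of $U$, uniformly for small $u$. So by (B) the convergence holds in $C^2_{loc}(U)$. It remains to let $(u,y)\to(0,y^0)$ in
\[(\nabla^2g(u,y))^{-1}=D\,(\nabla^2G^u(\mathbf 1,y))^{-1}D,\qquad D:=\Diag(u_1,\dots,u_k,1,\dots,1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MA}]
Existence and uniqueness are in Proposition~\ref{prop:existence}. By Proposition~\ref{prop:face} and symmetry, $(\nabla^2g)^{-1}$ has a nonzero limit $Q\ge0$ at each point of $\pa\Delta\setminus\mathcal V$. Thus $\lambda_{min}(\nabla^2g)\to1/\lambda_{max}(Q)<\infty$, which is (i).

For (ii), take $f=h=g$ in \eqref{eq:dilation}. Equality holds at $\lambda=1$, and differentiating there gives
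\[\nabla g(x)^\top(p-x)\le2d,\qquad x,p\in\Delta.\]
Suppose that $\xi^\top\nabla^2g(x)\xi<2$. By \eqref{eq:schwarz} and the Cauchy-Schwarz inequality, $|a_i^\top\xi|<x_i$ for $i=0,\dots,d$. So $p:=x+\xi$ lies in $\Delta$, and $\nabla g(x)^\top\xi\le2d$. Taking the supremum over $\xi$ yields $\big(2\nabla g(x)^\top(\nabla^2g(x))^{-1}\nabla g(x)\big)^{1/2}\le2d$.
\end{proof}

\section{The Aldous martingale and its optimality}\label{sec:game}

Fix $(t,x)\in[0,1)\times\Delta$. For $(s,y)\in[0,1)\times\Delta$, set
\[\Sigma_*(s,y):=\frac{2(\nabla^2g(y))^{-1}}{1-s},\qquad V(s,y):=(1-s)\big(g(y)+d\log(1-s)\big).\]
With this notation, \eqref{eq:MA} says that
\begin{equation}\label{eq:logdet}
-\log\det\Sigma_*(s,y)=g(y)+d\log(1-s).
\end{equation}
We show that the Aldous martingale costs at most $V(t,x)$, and then that every competitor costs at least as much.

\begin{lemma}\label{lem:aldous}
Equation \eqref{eq:AM} has a pathwise unique strong solution $M$ on $[t,1]$, which a.s.\ stays in $\Delta$ on $[t,1)$. Moreover, $M\in\mathcal M^{win}_{t,x}$ and $J(M)\le V(t,x)$.
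\end{lemma}

\begin{proof}
The coefficient $\Sigma_*^{1/2}$ is smooth, hence locally Lipschitz, on $[0,1)\times\Delta$, and the sets $\{g\le n\}$ are compact. So there is a pathwise unique strong solution up to the limit of the stopping times $\tau_n:=\inf\{s\ge t:g(M_s)\ge n\}\wedge(1-1/n)$, where $n$ is large. By It\^o's formula, $g(M_s)$ has drift $\frac12\Tr(\Sigma_*\nabla^2g)=d/(1-s)$. Since $g>0$, for $t\le s<1-1/n$ we get
\[n\,\mathbb P(\tau_n\le s)\le\E[g(M_{s\wedge\tau_n})]\le g(x)+d\log\frac{1-t}{1-s}.\]
Hence $\tau_n\uparrow1$ a.s. By Fatou's lemma and \eqref{eq:logdet},
\begin{equation}\label{eq:rate}
\E[-\log\det\Sigma_*(s,M_s)]\le g(x)+d\log(1-t),\qquad s\in[t,1).
\end{equation}

Being a bounded local martingale on $[t,1)$, the process $M$ extends to a continuous martingale on $[t,1]$, and
\[\E\left[\int_t^1\frac{2\Tr\big((\nabla^2g(M_s))^{-1}\big)}{1-s}\,\dd s\right]=\E|M_1-x|^2<\infty.\]
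In particular \eqref{eq:AM} holds up to time $1$. On $\{M_1\notin\mathcal V\}$ the numerator stays bounded away from zero as $s\uparrow1$. This follows from continuity if $M_1\in\Delta$, and from Theorem~\ref{thm:MA}~(i) otherwise. The integral thus diverges on that event, so $M_1\in\mathcal V$ a.s.

Finally, we integrate \eqref{eq:rate} over $[t,1)$ to get $J(M)\le V(t,x)$. Fubini's theorem applies because, by \eqref{eq:logdet}, the integrand is at least $d\log(1-s)$.
\end{proof}

For positive definite matrices $\Sigma$ and $\Gamma$, let
\[R(\Sigma,\Gamma):=\Tr(\Gamma^{-1}\Sigma)-\log\det(\Gamma^{-1}\Sigma)-d.\]
This is the sum of $r-\log r-1$ over the eigenvalues $r>0$ of $\Gamma^{-1}\Sigma$. Hence $R\ge0$, with equality only if $\Sigma=\Gamma$.

Every $N\in\mathcal M^{win}_{t,x}$ takes values in $\bar\Delta$, so $\E\int_t^1\Tr\Sigma_s\,\dd s<\infty$. Since $-\log\det\Sigma_s\ge d-\Tr\Sigma_s$, the cost $J(N)$ is well defined in $(-\infty,+\infty]$. If it is finite, then $\log\det\Sigma_s$ is integrable and $\Sigma_s>0$ a.e.\ with respect to $\dd s\otimes\dd\mathbb P$.

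\begin{lemma}\label{lem:verification}
Let $N\in\mathcal M^{win}_{t,x}$ have finite cost, and let $\rho:=\inf\{s\ge t:N_s\notin\Delta\}\le1$. Then
\[J(N)\ge V(t,x)+\E\left[\int_t^\rho R\big(\Sigma_s,\Sigma_*(s,N_s)\big)\,\dd s\right].\]
\end{lemma}

\begin{proof}
We have $\frac12\nabla^2V=\Sigma_*^{-1}$ and, by \eqref{eq:logdet}, $\pa_sV=\log\det\Sigma_*-d$. Therefore
\begin{equation}\label{eq:HJB}
\pa_sV+\tfrac12\Tr(\Sigma\nabla^2V)=R(\Sigma,\Sigma_*)+\log\det\Sigma\qquad\text{for all }\Sigma>0.
\end{equation}
For $\lambda\in(0,1)$, the martingale $N^\lambda:=x+\lambda(N-x)$ has covariation density $\lambda^2\Sigma_s$ and stays in a fixed compact subset of $\Delta$. On this set $\nabla V$ and $\nabla^2V$ are bounded, $|\pa_sV|\le\text{const}+d|\log(1-s)|$, and $V(s,\cdot)\to0$ uniformly as $s\uparrow1$. We may thus apply It\^o's formula to $V(s,N^\lambda_s)$ on all of $[t,1]$ and take expectations. By \eqref{eq:HJB}, the result is
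\[J(N)=V(t,x)+2d(1-t)\log\lambda+\E\left[\int_t^1R\big(\lambda^2\Sigma_s,\Sigma_*(s,N^\lambda_s)\big)\,\dd s\right].\]
As $R\ge0$, we can discard the integral over $[\rho,1]$ and apply Fatou's lemma as $\lambda\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Lemma~\ref{lem:aldous} gives (i), (ii) and $v(t,x)\le J(M)\le V(t,x)$. Lemma~\ref{lem:verification} gives $v(t,x)\ge V(t,x)$. So $M$ is optimal and $v=V$.

Let $N$ be any optimizer. By Lemma~\ref{lem:verification}, $\Sigma_s=\Sigma_*(s,N_s)$ a.e.\ on $[t,\rho)$. By L\'evy's theorem, $\tilde B:=\int_t^{\cdot}\Sigma_s^{-1/2}\,\dd N_s$ is a Brownian motion, and $N$ solves \eqref{eq:AM} driven by $\tilde B$ up to time $\rho$. Let $\tilde M$ be the strong solution driven by $\tilde B$. Since the coefficient is locally Lipschitz, $N=\tilde M$ on $[t,\rho)$, and by continuity also at $\rho$. But $\tilde M$ does not leave $\Delta$ before time $1$, so $\rho=1$. Hence $N=\tilde M$, which has the law of $M$.
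\end{proof}

\end{document}
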